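\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Sk}{\mathcal S}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\nn}{\mathbf n}
\DeclareMathOperator{\KhR}{KhR}
\DeclareMathOperator{\Kh}{Kh}
\DeclareMathOperator{\RW}{RW}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{A spineless $5$-ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a compact PL $5$-manifold which is homeomorphic to $D^5$ and does not collapse to any $2$-complex. This reduces the number of $2$-spheres in the example of Freedman, Krushkal and Lidman from eleven to zero. More generally, a compact PL $5$-manifold with boundary has a spineless PL structure if it is aspherical, or if it is orientable with $b_2=0$. The construction uses an exotic $4$-sphere recently announced by OpenAI. The main step, which is independent of that announcement, is a restriction on the skein lasagna module of a homotopy $4$-sphere whose puncture lies in the boundary of a $5$-dimensional $2$-handlebody with $b_2=0$.
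\end{abstract}

\maketitle

\section{Introduction}

This paper uses Khovanov homology to obstruct $2$-dimensional spines in $5$-manifolds, including manifolds with no homology at all. We begin with the problem and the results, and then describe the obstruction behind them.

\subsection{Spines}
We pass freely between the PL and smooth categories, which agree in the dimensions considered. Following \cite{FKL}, a compact PL $5$-manifold with boundary \emph{has a spine} if it is a regular neighborhood of a complex of dimension at most $2$. Otherwise it is \emph{spineless}. Having a spine is equivalent to being a \emph{$2$-handlebody}, that is, to having a handle decomposition with no handles of index greater than $2$ \cite[Section 2.1]{FKL}.

Freedman, Krushkal and Lidman \cite[Theorem 1]{FKL} found a spineless $5$-manifold simple homotopy equivalent to a wedge of eleven $2$-spheres. Its boundary is an exotic $\#_{11}(S^2\times S^2)$ of Baykur and Hamada \cite{BH}. A spine would produce a homologically essential sphere of square zero in the boundary, which Seiberg--Witten theory forbids. Smaller exotic manifolds of signature zero have appeared since \cite{Ba,Pencils}, and they bring the number of spheres down to one (Remark \ref{rem:one}). That argument can go no further, as it needs a nonzero class in $H_2$. Our main result removes the last sphere.

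\begin{thm}\label{thm:ball}
There is a spineless PL $5$-manifold homeomorphic to $D^5$.
\end{thm}

The same conclusion holds for a large class of homeomorphism types.

\begin{thm}\label{thm:general}
Let $N$ be a compact connected PL $5$-manifold with nonempty boundary. Suppose that some connected covering space $\widehat N$ of $N$ is orientable and has $H_2(\widehat N;\Q)=0$. Then $N$ is homeomorphic to a spineless PL manifold.
\end{thm}

For instance, let $K$ be any finite connected $2$-complex which is aspherical or has $b_2(K)=0$. Applying Theorem \ref{thm:general} to a regular neighborhood of $K$ in $\mathbb R^5$ gives a spineless manifold simple homotopy equivalent to $K$. Both theorems take as input a result from a recent preprint, stated as Theorem A below.

\begin{remark}
It matters that these statements concern homeomorphism. A $5$-dimensional $2$-handlebody has the same fundamental group as its boundary, so a contractible $5$-manifold whose boundary is not simply connected is spineless for an elementary reason. In Theorem \ref{thm:ball}, as in \cite{FKL}, only the PL structure prevents a spine.
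\end{remark}

\begin{remark}\label{rem:one}
A symplectic manifold $X$ homeomorphic but not diffeomorphic to $S^2\times S^2$ is announced in \cite{Pencils}. Attach to $S^2\times D^3$ an $h$-cobordism from $S^2\times S^2$ to $X$. If the result had a spine, the proof of \cite[Proposition 2.1]{FKL} would give a rationally essential embedded sphere of square zero in $X$. By \cite{Li}, $X$ would then be rational or ruled, and hence standard. So $S^2\times D^3$ also has a spineless PL structure.
\end{remark}

\subsection{Homotopy $4$-spheres and skein lasagna modules}
Write $\Sk(X)$ for the rational $\mathfrak{gl}_2$ skein lasagna module of an oriented $4$-manifold $X$, defined by Morrison, Walker and Wedrich \cite{MWW}. It is bigraded, and a disjoint union of framed oriented tori represents a class of bidegree $(0,0)$. For a homotopy $4$-sphere $\Sigma$, let $\Sigma^\circ$ be the complement of an open ball.

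\begin{thmA}[{OpenAI \cite[Theorem 1.1(1)]{OAI}}]
There is a smooth homotopy $4$-sphere $\Sigma$ containing a framed oriented torus such that the surfaces formed by $j$ pairs of oppositely oriented parallel copies, $j\geq0$, are linearly independent in $\Sk(\Sigma)$. In particular, $\Sk^{0,0}(\Sigma)$ is infinite dimensional.
\end{thmA}

We quote this from Verjovsky's account \cite{Ve}. We have not verified it and know of no independent verification. Most of the paper is devoted to the following obstruction, whose proof does not use Theorem A.

\begin{thm}\label{thm:obstruction}
Let $N$ be a compact connected orientable $5$-dimensional $2$-handlebody with $H_2(N;\Q)=0$. If $\Sigma$ is a homotopy $4$-sphere and $\Sigma^\circ$ embeds smoothly in $\partial N$, then $\Sk^{0,0}(\Sigma)$ is one dimensional.
\end{thm}

The closest earlier statements that we know are parts (2) and (3) of \cite[Theorem 1.1]{OAI}. They say that for the spheres of Theorem A, and any homotopy sphere $\Sigma'$, every handle decomposition of $\Sigma\#\Sigma'$ has $1$- and $3$-handles, and its puncture does not embed in $S^4$. Given Theorem A, these follow from Theorem \ref{thm:obstruction} with $N=(\Sigma\#\Sigma')^\circ\times I$ and $N=D^5$. We have not been able to consult \cite{OAI}, its companion papers, or the preprint \cite{Circle} on circle surgery, so further overlap with Theorem \ref{thm:obstruction} is possible. Verjovsky observed that $\Sigma$ bounds an exotic $5$-ball, and used the device of lifting $\Sigma^\circ$ to a covering space \cite[Corollaries 16 and 20]{Ve}.

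Here is the idea of the proof. The manifold $\partial N$ is obtained from $\#_g(S^1\times S^3)$ by surgery on circles, and we want to move skeins off the resulting $2$-spheres. The obstruction to doing so is an operator of positive homological degree attached to each sphere. We show that the eigenvalues of such operators lie in an abelian group, where they satisfy the linear equations defining $H_2(N)$. When $H_2(N;\Q)=0$ this forces the operators to be nilpotent.

Several ingredients are borrowed. The use of a $1$-handlebody as an input for skeins is due to Ren, Sullivan, Wedrich, Willis and Zhang \cite{RSWWZ}. The operator comes from Rozansky's infinite twist \cite{Ro14}. The maps in Lemma \ref{lem:detect} are modelled on the eigenmaps of Elias and Hogancamp \cite{EH}, and we obtain them from a computation of Ren \cite{Ren}. For a Floer theoretic treatment of surgery on homologically independent circles, see \cite{DLVW}.

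\subsection{The deformation conjecture and a question}
A contractible $5$-manifold bounded by an exotic $4$-sphere is either spineless, or has a spine which is a counterexample to the Andrews--Curtis conjecture \cite[Section 2.1]{FKL}. Theorem \ref{thm:obstruction} decides between these for the sphere of Theorem A. It also shows that $\Sk^{0,0}$ cannot distinguish the boundary of a contractible $2$-handlebody from $S^4$. Our method says nothing when the boundary has an $S^2\times S^2$ summand, because $\Sk(S^2\times S^2)=0$ \cite{SZ,RenWillis}. We therefore leave open the following.

\smallskip
\noindent{\bf Question.} {\em Is every compact PL $5$-manifold with nonempty boundary homeomorphic to a spineless one? In particular, is $\natural_2(S^2\times D^3)$?}

\section{The spineless manifolds}

We first deduce Theorems \ref{thm:ball} and \ref{thm:general} from Theorem \ref{thm:obstruction}. The construction is that of \cite{FKL}. Let $\Sigma$ be as in Theorem A, and let $W$ be a smooth $h$-cobordism from $S^4$ to $\Sigma$ \cite{Wall}. Put
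\[
\Delta=D^5\cup_{S^4}W,\qquad M=N\,\natural\,\Delta .
\]
By \cite{Fr}, $W$ is a topological product. Hence $\Delta$ is homeomorphic to $D^5$, and $M$ is homeomorphic to $N$. The boundary of $M$ contains $\Sigma^\circ$.

\begin{proof}[Proof of Theorems \ref{thm:ball} and \ref{thm:general}]
Suppose that $M$ is a $2$-handlebody. Lift its handle decomposition to the covering space $\widehat M$ corresponding to $\widehat N$. Since $\Sigma^\circ$ is simply connected, it lifts to an embedded copy in $\partial\widehat M$. This copy meets finitely many handles. Let $M_0$ be a finite connected subhandlebody containing all of them, so that $\Sigma^\circ\subset\partial M_0$. The manifold $M_0$ is orientable. As $\widehat M$ has no $3$-handles, $H_2(M_0;\Q)$ injects into $H_2(\widehat M;\Q)=0$. Theorem \ref{thm:obstruction} now contradicts Theorem A. This proves Theorem \ref{thm:general}, and Theorem \ref{thm:ball} is the case $N=D^5$.
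\end{proof}

\section{Facts about skein lasagna modules}

Coefficients are rational, manifolds are oriented, and links, tangles and surfaces are framed and oriented. Let $\KhR$ denote $\mathfrak{gl}_2$ link homology. A \emph{filling} of a $4$-manifold $X$ with a link $L\subset\partial X$ consists of disjoint input balls, a surface in their complement bounded by $L$ and by links on the input balls, and a class in $\KhR$ of each input link. The module $\Sk(X;L)$ is spanned by fillings, modulo multilinearity, isotopy, and evaluation of the part of a filling inside a larger ball \cite{MWW}.

The module has a homological and a quantum grading. A surface $F$ contributes $(0,-\chi(F))$ and a dot contributes $(0,2)$. The word \emph{degree} on its own always means homological degree, and tensor products follow the Koszul sign rule. We use the following results.

\smallskip
\noindent{\bf (F1) Local theory} \cite{MWW,BHPW}. We have $\Sk(D^4;L)=\KhR(L)$. Up to regrading, this is dual to the Khovanov homology $\Kh(L)$, and reversed cobordisms induce transposed maps up to sign. For tangles $T,T'$ in a ball, the module $\Hom(T,T')$ of fillings from $T$ to $T'$ is the space of homotopy classes of chain maps, of all bidegrees, between their complexes. When the orientations of the endpoints alternate, these complexes may be taken to be Bar-Natan's cubes of crossingless tangles and dotted cobordisms \cite{BN}, up to signs, shifts and mirroring. The usual sphere, dot and neck-cutting relations hold.

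Framings enter $\KhR$ only through a shift. Consequently the class of a filling does not depend on the framing of its surface relative to the boundary. Indeed, one can change the framing along a closed curve by creating two cancelling inputs with $\pm1$-framed unknots, carrying one around the curve, and cancelling them again.

\smallskip
\noindent{\bf (F2) Sums} \cite{MN}. For both boundary connected sums and connected sums, the union of fillings identifies the module of the sum with the tensor product of the modules of the summands.

\smallskip
\noindent{\bf (F3) Two-handles} \cite{MN}, \cite[Theorem 3.2]{MaWW}. Let $X'$ be obtained from $X$ by attaching $2$-handles along a link $R$. Capping off with parallel cores identifies $\Sk(X';L)$ with the direct sum of the modules $\Sk(X;L\cup R')$, over cables $R'$ of $R$ with any numbers of copies in each direction, modulo the relations
\[
\beta v=v,\qquad \psi v=0,\qquad \psi^\bullet v=v .
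\]
Here $\beta$ is the cobordism $S^1\times(\text{braid})$, for a braid of the parallel copies that respects their orientations. The maps $\psi$ and $\psi^\bullet$ create two oppositely oriented copies by an undotted and a dotted annulus.

For link homology over $\Q$, this quotient is a directed colimit of images of idempotents, known as the Kirby color \cite{MN,HRW}. The idempotents and transition maps are given by chain maps supported near $R$, and the identities among them hold up to local homotopies.

\smallskip
\noindent{\bf (F4) The manifold $S^2\times D^2$.} We have $\Sk(S^2\times D^2;\varnothing)=\Q[A_0^{\pm1},A_1]$, where $A_0$ is the dotted core sphere, of bidegree $(0,0)$, and $A_1$ is the undotted one, of bidegree $(0,-2)$ \cite{MN}. If $P\subset S^2$ has equally many positive and negative points, then $\Sk(S^2\times D^2;P\times S^1)$ vanishes in negative degrees. Indeed, by \cite{SZ} it is the tensor product of $\Q[A_0^{\pm1},A_1]$ with the homology of the closure of the dual Rozansky projector.

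\smallskip
\noindent{\bf (F5) Rozansky--Willis homology} \cite{Ro10,Wi,RSWWZ}. Let $Y=\#_g(S^1\times S^2)$. A null-homologous link $J\subset Y$ has a bigraded homology $\RW(J)$. It is computed from a diagram by inserting Rozansky's projector, a complex bounded above, in each surgery region. Thus $\RW(J)$ vanishes in all sufficiently large degrees, and $\RW(\varnothing)=\Q$. By the functoriality theorem of \cite{RSWWZ}, a class in $\Sk(Y\times I;-J\sqcup J')$ induces a map $\RW(J)\to\RW(J')$, compatibly with bidegrees and composition. Fillings which are products near the surgery regions act by the usual chain maps.

\smallskip
\noindent{\bf (F6) Torus links} \cite[Theorem 1.1]{Ren}. Orient $p$ components of the torus link $T(p+l,p+l)$ in one direction and $l<p$ in the other. Its $s$-invariant is $(p-l-1)^2-2l$. That is, Lee's class for this orientation has filtration degree $(p-l-1)^2-2l-1$.

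\section{Operators attached to \texorpdfstring{$2$}{2}-spheres}

\subsection{A group of characters}
For a tangle $\tau$ in a compact $3$-manifold $B$, let
\[
\End(B,\tau)=\Sk(B\times I;\partial(\tau\times I)).
\]
This is an algebra under stacking, and inclusions of $3$-manifolds induce algebra homomorphisms.

A \emph{marked sphere} is an oriented $2$-sphere $S$ with a finite set $P$ of signed framed points whose signs sum to zero. Put
\[
E(S)=\End(S\times I,P\times I)=\Sk(S\times D^2;P\times S^1).
\]
This algebra is graded commutative, since two subdisks of $D^2$ can be exchanged by an isotopy. It has no elements of negative degree, by (F4). Reversing the orientation of $S$ and the signs of the points gives a marked sphere $\bar S$, and a reflection of $D^2$ identifies $E(\bar S)$ with $E(S)$.

Suppose that a sphere $S\subset\partial X$ meets $L$ transversely with algebraic intersection number zero. Then $E(S)$ acts on $\Sk(X;L)$. To define the action, push $S$ slightly into $X$. A filling meets its neighborhood $S\times D^2$ in $P\times D^2$, and we substitute the given element of $E(S)$ for these disks. Disjoint spheres have graded commuting actions, and an isotopy of $S$ transverse to $L$ does not change the action.

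Fix a field $\mathbf k$ of characteristic zero. A \emph{character} on $S$ is an algebra homomorphism $w\colon E(S)\to\mathbf k$, not required to respect the gradings. We write $\bar w$ for the same character on $\bar S$.

Given marked spheres $S_1,\dots,S_m$, attach the products $S_i\times I$ to a $3$-ball along disks in $S_i\times\{1\}$ missing the marked points. The new boundary component is a marked sphere $S_1\#\cdots\#S_m$. By (F2), the algebra $\End$ of this $3$-manifold with its tangle is $\bigotimes E(S_i)$. A collar of the new boundary component therefore gives a degree preserving homomorphism
\[
\delta\colon E(S_1\#\cdots\#S_m)\longrightarrow E(S_1)\otimes\cdots\otimes E(S_m).
\]
For characters $w_i$ on $S_i$, define $w_1\#\cdots\#w_m=(w_1\otimes\cdots\otimes w_m)\circ\delta$. Up to diffeomorphism of marked spheres, this is independent of the choice of disks and of the ordering. It may also be formed in stages, starting with any subset of the $S_i$, because a disk in the central ball separates that subset from the rest.

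For a ball containing a trivial tangle of $m\geq0$ arcs, $\End$ is the local ring $\Q[x_1,\dots,x_m]/(x_i^2)$. Its unique homomorphism to $\mathbf k$ restricts to a character $o_m$ on the boundary sphere, and $o_m\#o_{m'}=o_{m+m'}$. We call $w\#o_m$ a \emph{stabilization} of $w$. Two characters are \emph{equivalent} if a diffeomorphism of marked spheres takes a stabilization of one to a stabilization of the other. The equivalence classes $[w]$ form a commutative monoid $\G$ under $\#$, with zero element $[o_m]$.

If a character vanishes in some degree, so do all its stabilizations. For $d\geq0$, let $\G_d\subset\G$ consist of the classes having a representative that vanishes in degrees $1,\dots,d$.

\begin{lemma}\label{lem:group}
The monoid $\G$ is a group, with $-[w]=[\bar w]$. Each $\G_d$ is a subgroup, and $\G/\G_d$ is torsion free.
\end{lemma}

\begin{proof}
Tube together the two boundary components of $(S\times I,P\times I)$ along a vertical arc missing the tangle. The resulting sphere $S\#\bar S$ gives a homomorphism $E(S\#\bar S)\to E(S)$, equal to $\delta$ followed by multiplication. Its composite with $w$ is therefore $w\#\bar w$. On its other side, the sphere bounds a ball containing a trivial tangle, so the homomorphism also factors through $\End$ of that ball. Thus $w\#\bar w=o_{|P|}$, and $\G$ is a group. Since there are no negative degrees, $\G_d$ is closed under sums. It is clearly closed under $w\mapsto\bar w$.

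As $\G_0=\G$, it remains to show that if $[w]\in\G_{d-1}$ and $k[w]\in\G_d$ for some $k\geq1$, then $[w]\in\G_d$. After stabilizing, we may assume that $w$ vanishes in degrees $1,\dots,d-1$, and that the sum of $k$ copies of $w$ vanishes in degree $d$. Let $w^0$ be the character which agrees with $w$ in degree zero and vanishes in positive degrees.

On the sum of $k+1$ copies of $S$, let $c_i$ be the restriction to degree $d$ of the character with $w$ in the $i$th place and $w^0$ elsewhere. The character with $w^0$ in the $i$th place and $w$ elsewhere restricts in degree $d$ to $\sum_{j\neq i}c_j$. By summing the $k$ copies of $w$ first, we see that this restriction is zero. This holds for every $i$, so all $c_i$ vanish, since $\mathbf k$ has characteristic zero. Therefore $[w]+k[w^0]\in\G_d$. As $[w^0]\in\G_d$, the lemma follows.
\end{proof}

The next lemma says that a punctured $3$-sphere imposes a linear relation on characters.

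\begin{lemma}\label{lem:relation}
Let $\Pi$ be the complement in $S^3$ of $m\geq1$ disjoint balls, and let $\tau\subset\Pi$ be a tangle which makes their boundaries into marked spheres $S_1,\dots,S_m$. Suppose that $w_1\otimes\cdots\otimes w_m$ vanishes on the kernel of $\bigotimes E(S_i)\to\End(\Pi,\tau)$. Then $\sum[w_i]\in\G_d$ for every $d$.
\end{lemma}

\begin{proof}
Join the balls by a tree of arcs missing $\tau$. A neighborhood of the union is bounded by $S=S_1\#\cdots\#S_m$, and $S$ bounds a ball $B\subset\Pi$ on its other side. Let $u\in E(S)$ have positive degree. The graded algebra $\End(B,\tau\cap B)$ is finite dimensional, being the homology of a link. So the image of $u$ is nilpotent there, and hence also in $\End(\Pi,\tau)$. The latter image is also the image of $\delta(u)$. Thus a power of $\delta(u)$ lies in the kernel, and $(w_1\#\cdots\#w_m)(u)=0$.
\end{proof}

\subsection{The full twist}\label{sec:twist}
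Let $P_n\subset S^2$ consist of $2n$ points along an arc, with alternating signs, and write $E_n=E(S^2,P_n)$. For $n\geq1$, let $T_n$ be the framed full twist traced by $P_n$ during a full rotation of $S^2$. Choose its handedness so that the trivial braid $\one$ is the top term of its cube of resolutions. The $\KhR$ homology of its closure is then dual to $\Kh(T(2n,2n))$, up to regrading.

The top term has degree $2n^2$, the number of crossings between oppositely oriented strands. Its inclusion is a chain map
\[
a\in\Hom(\one,T_n)
\]
of degree $2n^2$. A null-homotopy of the double rotation in $SO(3)$ gives an isotopy from $T_n^2$ to $\one$ in $S^2\times I$, the belt trick. Define $\alpha_n\in E_n$, of degree $4n^2$, to be the composite
\[
\one\xrightarrow{\ a\otimes a\ }T_n^2\xrightarrow{\ \text{belt trick}\ }\one .
\]

\begin{lemma}\label{lem:detect}
If $w$ is a character of $E_n$ and $w(\alpha_n)\neq0$, then $[w]\notin\G_{4n^2}$.
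\end{lemma}

\begin{proof}
We must show that no stabilization $w\#o_l$ vanishes in degree $4n^2$. Let $c\subset S^2\times I$ be the tangle from $P_n$ to $P_{n+l}$ made of $P_n\times I$ and $l$ small cups. Then
\[
\End(S^2\times I,c)=E_n\otimes\Lambda,\qquad \Lambda=\Q[x_1,\dots,x_l]/(x_i^2).
\]
The character $w\#o_l$ is obtained by mapping $E_{n+l}$ to this algebra, setting $x_i=0$, and applying $w$. So it suffices to find $u\in E_{n+l}$ with image $\alpha_n\otimes1$.

Sliding the cups through the twist is an isotopy $T_{n+l}\,c\cong c\,T_n$. For tangles in a ball, consider the resulting map
\[
\varphi\colon\Hom(\one,T_{n+l})\longrightarrow\Hom(c,T_{n+l}\,c)\cong\Hom(c,c\,T_n)=\Hom(\one,T_n)\otimes\Lambda .
\]
It is induced by a cobordism with $l$ saddles from the closure of $T_{n+l}$ to the split union of the closure of $T_n$ with an unlink $U_l$. We claim that $a\otimes1$ is in its image.

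The element $a\otimes1$ spans the part of lowest quantum degree in the top homological degree. Its dual is the generator $\xi$ of lowest quantum degree in $\Kh^0(T(2n,2n)\sqcup U_l)$. Here we have reoriented the torus link as a positive link, which only shifts gradings and changes signs. By duality, the claim says that the reversed cobordism does not kill $\xi$.

The new orientation extends over the cobordism. It directs $2n+l$ components of the larger torus link one way and $l$ the other. The class $\xi$ is the lowest term of Lee's cycle, and has quantum degree $(2n-1)^2-l-1$. The cobordism has filtered degree $-l$. Each of its components meets the incoming link, so it sends Lee's class to a nonzero multiple of Lee's class \cite{Ra}. If it killed $\xi$ in Khovanov homology, Lee's class of the larger link would have filtration degree greater than $(2n-1)^2-2l-1$. This contradicts (F6) and proves the claim.

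Choose a homogeneous $b$ with $\varphi(b)=a\otimes1$, and let $u$ be $b\otimes b$ followed by the belt trick. There are two isotopies from $T_{n+l}^2\,c$ to $c$. One applies the belt trick above the cups. The other slides both twists below the cups and applies it there. They come from two null-homotopies of the same loop in $SO(3)$, so their traces are isotopic, because $\pi_2(SO(3))=0$. Using the second isotopy, we see that the image of $u$ is $\alpha_n\otimes1$.
\end{proof}

\section{Boundaries of \texorpdfstring{$2$}{2}-handlebodies: proof of Theorem \ref{thm:obstruction}}

\subsection{The surgery cobordism}
We may assume that $N$ has one $0$-handle, $g$ $1$-handles and $r$ $2$-handles, and is oriented compatibly with $\Sigma^\circ$. Write
\[
\#_g(S^1\times S^3)=H\cup(Y\times I)\cup H',\qquad Y=\#_g(S^1\times S^2),
\]
where $H$ and $H'$ are $4$-dimensional $1$-handlebodies. Isotope the attaching circles $\gamma_1,\dots,\gamma_r$ into $Y\times\{\frac12\}$. Then $\partial N=H\cup V\cup H'$, where $V$ is the result of surgery on these circles in $Y\times I$.

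The complement of $\Sigma^\circ$ carries $\pi_1(\partial N)$, and homotopic embeddings of a graph in a $4$-manifold are isotopic. So the cores of $H$ and $H'$ can be moved off $\Sigma^\circ$, and we may assume that
\begin{equation}\label{eq:inside}
\Sigma^\circ\subset\operatorname{int}V .
\end{equation}

Let $Q_1,\dots,Q_g\subset Y$ be the standard nonseparating spheres, taken transverse to the $\gamma_i$. Let $m_{ji}$ be the algebraic intersection number of $\gamma_i$ with $Q_j$. This is the matrix of the cellular boundary map of $N$. The hypothesis $H_2(N;\Q)=0$ says that
\begin{equation}\label{eq:rank}
\operatorname{rank}(m_{ji})=r .
\end{equation}

Join each $\gamma_i$ to $Y\times\{1\}$ by a vertical arc missing all $Q_j\times I$. Let $Z$ be the complement in $Y\times I$ of a neighborhood of the circles and these arcs. Its upper boundary is
\[
\partial_+Z=Y\,\#\,\bigl(\#_r(S^1\times S^2)\bigr),
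\]
where the $i$th new summand is parametrized by the framing of $\gamma_i$. We use two standard descriptions. First, $V$ is obtained from $Z$ by attaching $2$-handles along the circles $R_i=S^1\times\mathrm{pt}$ in the new summands, with the product framing. Second, the set removed from $Y\times I$ is a neighborhood of $r$ boundary parallel arcs. Hence $Z$ is the boundary sum of $Y\times I$ with $r$ copies of $S^2\times D^2$. Equivalently, it is obtained from $Y\times I$ by attaching $2$-handles along a $0$-framed unlink $U$.

For a cobordism $X$ with lower boundary $Y$, and a link $L$ in its upper boundary, define
\[
\Psi(X;L)=\Bigl(\bigoplus_J\RW(J)\otimes\Sk(X;-J\sqcup L)\Bigr)\Big/\bigl(Fv\otimes G=v\otimes(F\cup G)\bigr).
\]
Here $J$ runs over null-homologous links in $Y$, and $F$ over fillings of $Y\times I$. In the language of \cite{RSWWZ}, we are allowing $H$ as one additional input. If $L$ is null-homologous, then $\Psi(Y\times I;L)=\RW(L)$. The isomorphisms in (F2) and (F3) commute with gluing along $Y$, so they hold for $\Psi$ as well.

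Abbreviate $\Psi(L)=\Psi(Z;L)$, and write $\Psi^h$ for the part of degree $h$. By (F2) and (F4),
\begin{equation}\label{eq:empty}
\Psi(\varnothing)=\Q[A_0^{\pm1},A_1]^{\otimes r},
\end{equation}
which is concentrated in degree zero. For $\nn=(n_1,\dots,n_r)$, let $R(\nn)\subset\partial_+Z$ be the cable given by $S^1\times P_{n_i}$ in the $i$th summand. The sphere $S_i=\mathrm{pt}\times S^2$ in that summand gives an action of $E_{n_i}$ on $\Psi(R(\nn))$.

\subsection{Nilpotence}
This is the only step which uses the hypothesis on $H_2(N;\Q)$.

\begin{proposition}\label{prop:nil}
If $n_i\geq1$, every element of $\Psi(R(\nn))$ is killed by a power of $\alpha_{n_i}\in E(S_i)$.
\end{proposition}

\begin{proof}
It suffices to treat $v\otimes G$, where $v\in\RW(J)$ and $G$ is a homogeneous filling. Take $J$ transverse to the $Q_j$. Since $J$ is null-homologous, it makes each $Q_j\times\{0\}$ a marked sphere, still denoted $Q_j$. The spheres $Q_j'=Q_j\times\{1\}$ have no marked points. The graded commutative algebra
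\[
\mathcal A=\bigotimes_{s=1}^rE(S_s)\otimes\bigotimes_{j=1}^g\bigl(E(Q_j)\otimes E(Q_j')\bigr)
\]
acts on $\Sk(Z;-J\sqcup R(\nn))$. The action of $E(Q_j)$ can be transferred to $v$. By (F5), there is an $h_0\geq 0$ such that all elements of the $E(Q_j)$ of degree greater than $h_0$ kill $v$. Let $\mathcal I\subset\mathcal A$ be the ideal generated by these elements and by the annihilator of $G$. Then $v\otimes eG=0$ for all $e\in\mathcal I$. So it is enough to show that $\alpha_{n_i}$ is nilpotent in $\mathcal A/\mathcal I$.

If it is not, there is a homomorphism from $\mathcal A/\mathcal I$ to a field $\mathbf k$ which is nonzero on $\alpha_{n_i}$. Let $w_s$, $z_j$ and $z_j'$ be the resulting characters on $S_s$, $Q_j$ and $Q_j'$, and put $d=4n_i^2$. Elements of positive degree in $E(Q_j)$ are nilpotent modulo $\mathcal I$, and $E(Q_j')$ has no such elements by (F4). Hence $[z_j]$ and $[z_j']$ lie in $\G_d$.

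Consider the punctured $3$-sphere $\Pi_j=(Q_j\times I)\cap Z$. Its boundary consists of $Q_j$, $Q_j'$, and one parallel copy of $S_s$ for each intersection point of $\gamma_s$ with $Q_j$, oriented according to the sign of that point. We may assume that $G$ meets a neighborhood $\Pi_j\times I$ in a product $\tau_j\times I$. Substituting for this product defines a linear map
\[
\End(\Pi_j,\tau_j)\longrightarrow\Sk(Z;-J\sqcup R(\nn)).
\]
It sends the identity to $G$ and respects the actions of the boundary spheres. Therefore any element of $\bigotimes_{S\subset\partial\Pi_j}E(S)$ which vanishes in $\End(\Pi_j,\tau_j)$ maps into $\mathcal I$, once we identify the parallel copies of each $S_s$. Lemma \ref{lem:relation} applies, and since $[\bar w_s]=-[w_s]$ it gives
\[
\sum_{s=1}^r m_{js}[w_s]=0\quad\text{in }\G/\G_d,\qquad j=1,\dots,g .
\]
By \eqref{eq:rank} and Lemma \ref{lem:group}, every $[w_s]$ lies in $\G_d$. For $s=i$ this contradicts Lemma \ref{lem:detect}.
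\end{proof}

\subsection{Reducing the number of strands}
Fix a small ball, the \emph{box}, which meets the $i$th cable of $R(\nn)$ in the trivial braid. Let $R[T]$ be the link obtained by inserting a tangle $T$ in the box.

\begin{lemma}\label{lem:exact}
The functor $T\mapsto\Psi(R[T])$ extends to bounded complexes of crossingless tangles in the box. The extension, also written $\Psi$, takes mapping cones to long exact sequences.
\end{lemma}

\begin{proof}
Draw $R(\nn)\cup U$ in a diagram for $Y$, with the box away from $U$ and from the surgery regions. For a cable $U'$ of $U$, the group $\RW(R[T]\cup U')$ is the homology of the planar composite of the complex of $T$ with a fixed complex. This makes sense for any bounded complex in place of that of $T$, and it takes cones to long exact sequences. By (F3) and (F5), $\Psi(R[T])$ is a directed colimit of summands of these groups. The idempotents and transition maps are supported outside the box, so they are defined and natural for every complex in the box. Passing to summands and to directed colimits preserves exactness.
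\end{proof}

All the cables of $R_i$ lie in an annulus $\mathbb A_i=S^1\times(\text{arc})$. Put $\mathbb A=\bigsqcup\mathbb A_i$. A \emph{flat link} is the oriented boundary of a compact subsurface of the interior of $\mathbb A$. A \emph{flat cobordism} is a dotted surface in $\mathbb A\times I$ between flat links, oriented in the same way. Both are framed by the normal direction of $\mathbb A$. Flat cobordisms act on $\Psi$. By embedding $\mathbb A$ in the plane, we also regard a flat link $L$ as an unlink in $S^3$. A flat cobordism $F$ from $\varnothing$ to $L$ then defines a class $\langle F\rangle\in\KhR(L)$.

We need two elementary facts about surfaces in a solid torus; see \cite{Ru}. First, modulo the local relations, a flat cobordism from $\varnothing$ to $R(\nn)$ is a linear combination of \emph{standard} ones. These are the surfaces $S^1\times\mu$, where $\mu$ is a crossingless matching of each $P_{n_i}$, with at most one dot on each annulus. To see this, cut necks until the surface is incompressible, and evaluate the spheres.

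Second, all standard surfaces with a dot on every annulus are equal modulo the local relations. Indeed, if two matchings differ by a saddle, the two dotted surfaces are obtained from a single surface by cutting two different necks. We denote their common class by $F_{\nn}$. Note that $\langle F_{\nn}\rangle=\pm x\otimes\cdots\otimes x\neq0$.

\begin{proposition}\label{prop:flat}
Let $L$ be a flat link.
\begin{enumerate}
\item[(a)] $\Psi^h(L)=0$ for $h>0$.
\item[(b)] $\Psi^0(L)$ is spanned by the elements $Fv$, where $v\in\Psi(\varnothing)$ and $F$ is a flat cobordism from $\varnothing$ to $L$.
\item[(c)] There is a linear map $\ev\colon\Psi^0(L)\to\Psi(\varnothing)\otimes\KhR(L)$ with $\ev(Fv)=v\otimes\langle F\rangle$ for all such $F$ and $v$.
\end{enumerate}
\end{proposition}

\begin{proof}
We induct on the number of components of $L$ which are essential in $\mathbb A$. For $L=\varnothing$ the proposition follows from \eqref{eq:empty}. Adding an innermost inessential circle tensors both $\Psi(L)$ and $\KhR(L)$ with $\Q[x]/(x^2)$, and preserves all three statements by neck cutting. So we may assume that $L=R(\nn)$, with some $n_i\geq1$. Observe that by (b) and (c), the maps $\ev$ commute with flat cobordisms between links for which the proposition is known.

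Place the box on the $i$th cable. Let $C$ be the complex of $T_{n_i}$, shifted so that its top term $\one$ is in bidegree $(0,0)$, and let $C_k$ be the vertical composite of $k$ copies of $C$. Every term of $C_k$ in negative degree has a turnback. Thus $C_k$ is the cone of a chain map
\[
\theta\colon\K_k\longrightarrow\one ,
\]
where $\K_k$ is a bounded complex, in degrees $\leq0$, of crossingless tangles with turnbacks. The term $\K_k^0$ is a sum of Temperley--Lieb generators $e_j$, all of which occur, and $\theta$ is a saddle on each, up to sign.

The map $a$ gives inclusions $C_k\subset C_{k+1}$ and $\K_k\subset\K_{k+1}$. The belt trick identifies $\Psi(C_{2k})$ with $\Psi(L)$, up to a shift. Under these identifications, the map $\Psi(C_{2k})\to\Psi(C_{2k+2})$ is multiplication by $\alpha_{n_i}$. By Proposition \ref{prop:nil}, $\varinjlim\Psi(C_k)=0$. Lemma \ref{lem:exact} now shows that $\theta$ induces an isomorphism
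\begin{equation}\label{eq:limit}
\varinjlim_k\Psi(\K_k)\cong\Psi(L).
\end{equation}

Inserting a tangle with a turnback in the box produces a flat link with fewer essential components. So the proposition holds for all the terms of $\K_k$. Filtering $\K_k$ by degree and using (a), we find that $\Psi^h(\K_k)=0$ for $h>0$, and that
\begin{equation}\label{eq:coker}
\Psi^0(\K_k)=\coker\bigl(\Psi^0(\K_k^{-1})\to\Psi^0(\K_k^0)\bigr).
\end{equation}
Together with \eqref{eq:limit}, this proves (a) and (b).

For (c), consider the composite
\[
\Psi^0(\K_k^0)\xrightarrow{\ \ev\ }\Psi(\varnothing)\otimes\KhR(R[\K_k^0])\xrightarrow{\ 1\otimes\theta\ }\Psi(\varnothing)\otimes\KhR(L).
\]
It kills the image of $\Psi^0(\K_k^{-1})$, because $\ev$ commutes with the differential and $\theta$ is a chain map. These composites are compatible as $k$ grows. By \eqref{eq:limit} and \eqref{eq:coker}, they define a map $\ev$ on $\Psi^0(L)$. It satisfies $\ev(Fv)=v\otimes\langle F\rangle$ whenever $F$ is a flat cobordism followed by a saddle $e_j\to\one$ in the box. Every standard surface has this form, since a crossingless matching of $P_{n_i}$ joins some pair of adjacent points. The formula therefore holds for all flat $F$.
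\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{thm:obstruction}]
The module $\Psi(V;\varnothing)$ is graded by bidegree and by the class of a filling in $H_2(V,Y)$. Let $\Omega$ be its summand of bidegree $(0,0)$ and class zero. We claim that $\Omega$ is one dimensional, with the empty filling as a basis.

Apply (F3) to the $2$-handles attached along the $R_i$. The group $H_2(V,Y)$ is free on the cores of the $2$-handles along $U$ and along the $R_i$. In class zero, therefore, only cables with equally many copies in each direction occur, and we may take these to be the $R(\nn)$. Grade $\Psi(R(\nn))$ by the bidegree and class that a filling has after it is capped off in $V$. Let $\Omega_{\nn}$ be the summand of bidegree $(0,0)$ and class zero.

By Proposition \ref{prop:flat}(b) and \eqref{eq:empty}, $\Psi^0(R(\nn))$ is spanned by elements $Fv$ with $F$ standard and $v$ a monomial. Each undotted annulus of $F$ and each factor $A_1$ of $v$ contributes $-2$ to the quantum degree, and nothing else contributes. Hence $\Psi^0(R(\nn))$ vanishes in positive quantum degrees. In quantum degree zero, all annuli are dotted and $v$ is a monomial in the $r$ variables $A_0^{\pm1}$. Such an element has class zero only if $v=1$. Thus $\Omega_{\nn}$ is spanned by $f_{\nn}=F_{\nn}\cdot1$, and $f_{\nn}\neq0$ by Proposition \ref{prop:flat}(c).

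It remains to examine the relations in (F3). The map $\psi$ lowers the quantum degree by $2$, so its image meets $\Omega_{\nn}$ trivially. The map $\psi^\bullet$ sends $f_{\nn}$ to $f_{\nn'}$, where $\nn'$ has one entry increased by $1$.

Finally, the orientation preserving braids on $P_{n_i}$ act on the line $\Omega_{\nn}$ through the abelianization of their group. The group is generated by full twists about arcs joining points of opposite signs, and half twists about arcs joining points of the same sign. Twists about arcs with the same pair of signs are conjugate. So the abelianization is generated by $\sigma_1^2$ and, if $n_i\geq2$, by $\sigma_j\sigma_{j+1}\sigma_j$ for $j=1,2$. Represent $F_{\nn}$ by a matching which joins the points $j$ and $j+1$, taking $j=1$ for $\sigma_1^2$. The braid in question carries this matching, up to isotopy and framing, to another crossingless matching. By (F1) it fixes $f_{\nn}$.

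The relations therefore do nothing except identify the $f_{\nn}$ with one another. Since $f_{\mathbf 0}$ is the empty filling, the claim is proved.

By \eqref{eq:inside}, $V=V'\#\Sigma$, where $V'$ is obtained by replacing $\Sigma^\circ$ with a ball. By (F2),
\[
\Psi(V;\varnothing)\cong\Psi(V';\varnothing)\otimes\Sk(\Sigma).
\]
The empty filling is nonzero on the left, so it is nonzero in both factors on the right. Hence $y\mapsto\varnothing\otimes y$ embeds $\Sk^{0,0}(\Sigma)$ as a nonzero subspace of $\Psi(V;\varnothing)$. Its image lies in $\Omega$, since $H_2(\Sigma)=0$. Therefore $\dim\Sk^{0,0}(\Sigma)=1$.
\end{proof}

\end{document}
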